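# Surfaces bi-Lipschitz to Alexandrov surfaces: a characterization and a sharp curvature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boldt, Güneysu and Marot proved that a complete surface of locally bounded integral curvature without cusps is bi-Lipschitz to a surface with curvature bounded below if its negative curvature lies in the Dynkin class. We give necessary and sufficient conditions for this conclusion in the larger class of surfaces whose negative curvature has uniformly bounded mass on unit balls. We deduce a scale-invariant sufficient condition on the negative curvature, with the optimal constant. The results are quantitative, and they allow negative atoms, collapsing and infinite topology.

## 1. Introduction

Throughout, $(S,d)$ is a complete connected surface of locally bounded integral curvature (BIC), without boundary and without cusps, as in [BGM]. It need not be compact or orientable. Let $\mu$ be its area measure, $\omega=\omega^+-\omega^-$ its curvature measure, and $V(x,r)=\mu(B(x,r))$. A CBB($\kappa$) surface is a complete surface with curvature at least $\kappa$ in the sense of Alexandrov.

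### Previous results

Boldt, Güneysu and Marot [BGM] prove that $S$ is infinitesimally Hilbertian, is locally doubling, satisfies local Poincaré inequalities, and has a heat kernel $p$. Their global theorem assumes that $\omega^-$ is a *Dynkin measure*: it charges no polar set, and
$$\sup_x\int_0^{t}\!\!\int_S p(s,x,y)\,d\omega^-(y)\,ds<\infty\quad\text{for some }t>0.$$
A bounded conformal change then turns $S$ into a CBB surface. This gives uniform doubling, Poincaré and Gaussian estimates. Related results under Kato-type conditions, in all dimensions, are in [CMT] and [BRRT]. These hypotheses exclude even one cone point of angle greater than $2\pi$.

Other results allow such points. Bonk and Lang [BL] treat planes with $\omega^+(S)<2\pi$ and $\omega^-(S)<\infty$. Belenkiy and Burago [BB, Bu] treat surfaces of finite topology. Burago's uniform bound depends on the diameter and the topology, and requires every short simple loop to bound a disc with $\omega^+\le2\pi-\varepsilon$. It therefore excludes collapsing.

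Recently, Lytchak and Stadler [LS] characterized CBB surfaces themselves by the exact Bishop–Gromov area bound, among infinitesimally Euclidean length surfaces.

### New results

For $\Lambda\ge1$ and $R>0$, consider the following conditions, required at every $x\in S$.

- **(V)** For $0<r\le s\le R$, we have $\Lambda^{-1}\,s/r\le V(x,s)/V(x,r)\le\Lambda\,(s/r)^2$.
- **(L)** If $s\le R$, and $B(x,s)$ contains a loop of length $l$ based at $x$ that is not contractible in $B(x,s)$, then $V(x,s)\le\Lambda ls$.
- **(T)** For $r\le R/\Lambda$, there is an open disc, annulus or Möbius band $U$ with $B(x,r)\subset U\subset B(x,\Lambda r)$.

**Theorem A.**

1. *Let $R\le\operatorname{diam}S$ be finite. Suppose that (V), (L), (T) hold and that $\omega^-(B(x,R))\le\Lambda$ for all $x$. Then $S$ is $C(\Lambda)$-bi-Lipschitz homeomorphic to a CBB($-R^{-2}$) surface.*
2. *If $S$ is bi-Lipschitz homeomorphic to a CBB surface, then (V), (L), (T) hold for some $\Lambda$ and $R$.*

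*Thus, if $\sup_x\omega^-(B(x,1))<\infty$, then $S$ is bi-Lipschitz to a CBB surface if and only if (V), (L), (T) hold for some $\Lambda$ and $R$.*

The second theorem is a criterion in terms of curvature and area alone. Put
$$N^\pm(x,r)=\frac12\int_{B(x,r)}(r-d(x,y))^2\,d\omega^\pm(y).$$

**Theorem B.** *Let $\theta<1$ and $0<R\le\operatorname{diam}S$, where $R=\infty$ is allowed. Suppose that*
$$N^-(x,r)\le\theta\,V(x,r)\qquad\text{for all }x\in S,\ 0<r<R.\tag{1}$$
*Then $S$ is $C(\theta)$-bi-Lipschitz homeomorphic to a CBB($-R^{-2}$) surface. The threshold is optimal: there is a smooth surface satisfying (1) with $\theta=1$ and $R=\infty$ that is not bi-Lipschitz to any CBB surface.*

In particular, it suffices that $r^2\omega^-(B(x,r))\le2\theta\,V(x,r)$ for all $x$ and all $r<R$.

**Corollary C.** *Under the hypotheses of Theorem A(1) or Theorem B, there is $C$, depending only on $\Lambda$ or $\theta$, such that for all $r<R$ and all Lipschitz $f$,*
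$$V(x,2r)\le CV(x,r),\qquad\int_{B(x,r)}|f-f_{B(x,r)}|\,d\mu\le Cr\int_{B(x,Cr)}\operatorname{lip}f\,d\mu,$$
*and for all $t<R^2$,*
$$\frac{e^{-Cd(x,y)^2/t}}{C\,V(x,\sqrt t)}\le p(t,x,y)\le\frac{C\,e^{-d(x,y)^2/(Ct)}}{V(x,\sqrt t)}.$$

**Comparison with [BGM].** On a Dynkin surface, the results of [BGM] give $\sup_xV(x,1)<\infty$. Their Gaussian lower bound also gives
$$\frac{r^2\omega^-(B(x,r))}{V(x,r)}\le C\int_0^{r^2}\!\!\int_S p(s,x,y)\,d\omega^-(y)\,ds\qquad(r\le1).$$
By this and Theorem A(2), every Dynkin surface satisfies the hypotheses of Theorem A(1). If $\omega^-$ is a Kato measure, then (1) also holds for small $R$. We do not claim (1) for all Dynkin surfaces.

The enlargement is strict. The flat cone of angle $\beta>2\pi$ has $V=\pi r^2+N^-$, so it satisfies (1) with $\theta=1-2\pi/\beta$ and $R=\infty$. It is not Dynkin. No bounded conformal change makes it CBB, because such changes preserve atoms. Similarly, a noncompact finite-area hyperbolic surface with one cone point of angle greater than $2\pi$ satisfies (1) for small $R$. It is collapsed at infinity and is not Dynkin.

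## 2. Conventions and tools

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Constants in a conclusion depend only on the constants in the hypotheses. Euclidean discs are written $D(z,r)$, with $D_r=D(0,r)$ and $\mathbb D=D_1$. Conformal maps may reverse orientation.

By the Reshetnyak–Huber theorem [Re, Tr], $S$ has conformal coordinates in which its metric is $g=e^{2u}|dz|^2$. Here $u$ is a difference of subharmonic functions, $\omega=-\Delta u$, and $\mu=e^{2u}dA$. Distances are infima of $\int e^u|dz|$. A function that is locally $k$-Lipschitz for $d$ lies in $W^{1,2}_{\rm loc}$, with Euclidean gradient at most $ke^u$.

We use the following known facts.

**(F1)** [BL] A complete BIC plane with total curvatures $\omega^+<2\pi$ and $\omega^-<\infty$ is bi-Lipschitz to $\mathbb R^2$, with constant $\big((2\pi+\omega^-)/(2\pi-\omega^+)\big)^{1/2}$.

**(F2)** [Tu] An $A$-bi-Lipschitz embedding of a circle into $\mathbb R^2$ extends to a $C(A)$-bi-Lipschitz homeomorphism of $\mathbb R^2$.

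**(F3)** (Fiala–Hartman; [Ha], [SST, Ch. 4].) On a smooth complete surface, for almost every $t<\sup d(x,\cdot)$, the ball $B(x,t)$ is the interior of a compact surface with piecewise smooth boundary. The boundary length equals $\partial_tV(x,t)$ and is at most
$$\int_0^t\big(2\pi\chi(B(x,\tau))-\omega(B(x,\tau))\big)\,d\tau .$$

**(F4)** (Reshetnyak; [Re, Tr].) Let $e^{2u_n}h$ and $e^{2u}h$ be BIC metrics on a closed surface, the latter without cusps. If $u_n\to u$ in $L^1$ and $\omega_n^\pm\to\omega^\pm$ weakly, then the distances converge uniformly.

**(F5)** (Loewner property; [He].) Suppose a continuous $W^{1,2}$ function on a disc of radius $r$ equals $0$ and $1$, respectively, on two continua of diameter at least $\varepsilon r$. Then its Dirichlet integral is at least $c(\varepsilon)>0$.

**(F6)** Let $\Omega$ be a connected noncompact surface. Then $\pi_1(\Omega)$ is free, and contractible simple closed curves bound discs. If $q$ is an interior point of a closed disc $Q\subset\Omega$, then $\partial Q$ is not contractible in $\Omega\setminus\{q\}$.

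**(F7)** A homeomorphism of length spaces that is locally $C$-bi-Lipschitz off a closed discrete set is $C$-bi-Lipschitz. Indeed, a simple arc meets that set finitely often.

## 3. Area comparison and reduction to Theorem A(1)

Put $W=V-N^-$.

**Lemma 1.** *Fix $x\in S$, and consider only radii smaller than $\sup d(x,\cdot)$.*

- *(a) $W(r)+N^+(r)\le\pi r^2$.*
- *(b) $W(r)/r^2$ is nonincreasing, and $V$ is continuous.*
- *(c) If a loop of length $l$ at $x$ lies in $B(x,s)$ and is not contractible there, then $W(s)\le\pi ls$.*
- *(d) If $W(8r)>0$, there is an open disc, annulus or Möbius band between $B(x,r)$ and $B(x,9r)$.*

*Proof.* First let $S$ be smooth. Integrating (F3) gives
$$W(r)+N^+(r)\le2\pi\int_0^r(r-t)\,\chi(B(x,t))\,dt.\tag{2}$$
Since $\chi\le1$, (a) follows. In (c) we have $\chi(B(x,t))\le0$ for almost all $t\in(l/2,s)$, which gives the claim. If $\chi\le-1$ almost everywhere on $(2r,8r)$, then (2) gives $W(8r)\le\pi(64-72)r^2<0$. So in (d), some $B(x,t)$ with $2r<t<8r$ has $\chi\ge0$, as required.

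For (b), let $J(t,\vartheta)$ be the Jacobian in polar coordinates, set to zero after the cut time. Let
$$j(t,\vartheta)=\int_0^t(t-\tau)K^-J\,d\tau,$$
where $K$ is the Gauss curvature. Before the cut time, $J-j$ is concave and vanishes at $0$, so $(J-j)/t$ is nonincreasing. At the cut time this quotient can only jump down. Afterwards it equals $-\int(1-\tau/t)K^-J\,d\tau$, which is again nonincreasing. Since $W(r)=\int_0^{2\pi}\!\int_0^r(J-j)\,dt\,d\vartheta$, (b) follows.

In general, write $g=e^{2u}h$ with $h$ smooth. Cut off $u$ far from the balls under consideration, and embed a compact neighbourhood in a closed surface. We may thus assume that $S$ is closed. Put $u_n=e^{\Delta_h/n}u$. Then $\omega_n\to\omega$ weakly and $\limsup|\omega_n|(S)\le|\omega|(S)$, so $\omega_n^\pm\to\omega^\pm$ weakly. By (F4), $d_n\to d$ uniformly. Jensen's inequality gives $e^{2u_n}\le e^{\Delta_h/n}e^{2u}$, so $e^{2u_n}\to e^{2u}$ in $L^1$.

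Hence $N_n^\pm\to N^\pm$, and $V_n\to V$ at continuity points of $V$. The monotonicity in (b) passes to the limit, at all radii by left continuity. It excludes upward jumps, so $V$ is continuous. Now (a) and (d) follow from the smooth argument. So does (c), because the loop lies in $B_n(x,t)\subset B(x,s)$ for $l/2+o(1)<t<s-o(1)$. ∎

**Proof of Theorem B from Theorem A(1).** First let $R<\infty$. We verify the hypotheses of Theorem A(1) at scale $R/20$, with $\Lambda=\Lambda(\theta)$.

Lemma 1 applies to radii below $R/2$, and there $(1-\theta)V\le W\le V$. This gives (L), (T), the upper bound in (V), and $V(x,r)\lesssim r^2$. For $r<R/4$ it also gives
$$\omega^-(B(x,r))\le2r^{-2}N^-(x,2r)\lesssim r^{-2}V(x,r)\lesssim1.\tag{3}$$

For the lower bound in (V) we use the Calabi–Yau argument. We may assume $r\le s/2$. Choose $y$ with $d(x,y)=s$, so that $V(x,r)\le V(y,s+r)-V(y,s-r)$. By Lemma 1(b) and (3),
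$$W(y,s+r)-W(y,s-r)\lesssim\frac rs\,V(y,s),$$
$$N^-(y,s+r)-N^-(y,s-r)\le4rs\,\omega^-(B(y,2s))\lesssim\frac rs\,V(y,s).$$
Since $V(y,s)\le V(x,2s)\lesssim V(x,s)$, the lower bound follows. Apply Theorem A(1) and rescale the target by $20$.

If $R=\infty$, we obtain CBB($-n^{-2}$) distances $d_n$ on $S$ with $d/C\le d_n\le Cd$. By Arzelà–Ascoli, a subsequence converges locally uniformly. The limit is a CBB($0$) distance with the same bounds.

For optimality, take the plane with metric $dr^2+r^2e^{2r^2}d\vartheta^2$, whose curvature is $-6-4r^2$. There are no cut points and $K\le0$, so $J-j=t$ at every centre. Hence $V=\pi r^2+N^->N^-$. But $V(x,1)\to\infty$ as $x\to\infty$, which is impossible on a surface bi-Lipschitz to a CBB surface. ∎

**Proof of Theorem A(2).** A CBB($\kappa$) surface is BIC, has no cusps, and satisfies $\omega\ge\kappa\mu$ [Ma, Ri]. So it satisfies (1) with $\theta=1/2$ for small $R$. By the verification above, it satisfies (V), (L), (T) and $V(x,r)\lesssim r^2$ at some scale.

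These properties pass through an $A$-bi-Lipschitz homeomorphism, with changed constants and scale. Only (L) needs comment. If $l<s/A^2$, apply (L) to the image loop in the ball of radius $s/A$, and use doubling. Otherwise $V(x,s)\lesssim s^2\lesssim ls$. ∎

**Proof of Corollary C.** A CBB($-R^{-2}$) surface satisfies doubling and a weak $(1,1)$-Poincaré inequality, with uniform constants, up to any fixed multiple of $R$ [Pe, Ra]. Both properties are bi-Lipschitz invariant. By [BGM], the Cheeger energy of $S$ is a strongly local regular Dirichlet form with intrinsic distance $d$. The heat kernel bounds now follow from [St]. ∎

The rest of the paper proves Theorem A(1).

## 4. Flattening conformal metrics

For a compactly supported signed measure $\nu$, put $p_\nu(z)=\frac1{2\pi}\int\log|z-\zeta|\,d\nu(\zeta)$. Call $u$ *controlled* on a disc $D$, with constant $A$, if
$$|u-a-p_\nu|\le A\quad\text{on }D$$
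off a polar set, for some $a\in\mathbb R$ and some $\nu$ with $|\nu|(\mathbb C)\le A$. This property passes to subdiscs and is invariant under similarities.

Let $m(z,r)$ be the mean of $u$ on $\partial D(z,r)$, and put
$$\ell(z,r)=re^{m(z,r)}.$$

**Lemma 2.** *Let $u$ be controlled on $D$. For two discs in $D$ with $r\approx r'\gtrsim|z-z'|$, we have $\ell(z,r)\approx\ell(z',r')$. If $D(z,4r)\subset D$ and $\lambda=\ell(z,r)/r$, then:*

- *(a) There is a circle $|\xi-z|=t\in(r,2r)$ on which $e^{u(\xi)}\approx\lambda$ and $\ell(\xi,\rho)\approx\lambda\rho$ for all $\rho\le r$. We call it a good circle around $D(z,r)$. Its length is $\approx\ell(z,r)$.*
- *(b) $\int_{D(z,r)}e^{2u}\,dA\gtrsim\ell(z,r)^2$.*
- *(c) Every curve crossing the annulus $r/2<|\xi-z|<r$ has $\int\min(e^u,\lambda)\,|d\xi|\gtrsim\ell(z,r)$.*

*Proof.* The mean of $\log|\cdot-\zeta|$ on $\partial D(z,r)$ is $\log\max(r,|z-\zeta|)$. This gives the first claim.

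For the rest, normalize $z=0$ and $r=1$. If $|\xi|=t\le2$ and $0\le\rho\le1$, then
$$\left|\log\frac{\max(\rho,|\xi-\zeta|)}{\max(1,|\zeta|)}\right|\le\log4+\log^+\frac1{|t-|\zeta||}.\tag{4}$$
Let $G(t)$ be the $|\nu|$-integral of the last term. Both $|u(\xi)-m(0,1)|$ and $|m(\xi,\rho)-m(0,1)|$ are at most $C+G(t)$. Since $\int G\,dt\le2A$, we have $G\le8A$ outside a set of radii of measure at most $1/4$. All three assertions follow. ∎

A *chart centred at $y$* is a conformal embedding $\varphi$ of $\mathbb D$ with $\varphi(0)=y$. Write $\varphi^*g=e^{2u}|dz|^2$.

- The chart is *controlled of size $\sigma$* if $u$ is controlled on $\mathbb D$ and $\ell(0,1/4)\approx\sigma$.
- It is *regular* if, in addition, its image admits an injective, locally $C$-bi-Lipschitz map into $\mathbb R^2$.

**Lemma 3.** *Let $X$ be a connected open subset of a BIC surface without cusps, with metric $g$. Let $h$ be a continuous conformal metric on $X$, and $\sigma$ a positive continuous function. Suppose that each $y\in X$ is the centre of a regular chart $\varphi_y:\mathbb D\to X$ of size $\sigma(y)$, on which $h\approx|dz|^2$ and $\sigma\approx\sigma(y)$, with uniform constants. Then there is a $C$-bi-Lipschitz homeomorphism of length spaces $(X,g)\to(X,\sigma^2h)$ that moves points by $h$-distance at most $1$.*

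*Proof.* Choose $A\ge1$ such that $B_h(y,\rho/A)\subset\varphi_y(D_\rho)\subset B_h(y,A\rho)$ for $\rho\le1$. For small $\varepsilon$, take a maximal $\varepsilon/A$-separated set $\{y_j\}$ for $h$. In the chart at $y_j$, let $Q_j$ be the closed disc bounded by a good circle around $D_\varepsilon$.

These discs form a locally finite cover of $X$. By comparing $h$-areas, each meets fewer than $n$ others, where $n$ is independent of small $\varepsilon$. So they split into $n$ families of disjoint discs. Fix $\varepsilon$ with $4nA\varepsilon<1/A$.

Put $g_0=g$. Obtain $g_k$ from $g_{k-1}$ by using the metric $\sigma(y_j)^2|dz|^2$ on each disc $Q_j$ of the $k$-th family. Let $d_k$ be the resulting path distance. We construct inductively bi-Lipschitz homeomorphisms
$$\Phi_k:(X,d_{k-1})\to(X,d_k)$$
that equal the identity outside the discs of the $k$-th family. Each moves points by at most $4A\varepsilon$, and $g_n\approx\sigma^2h$. Their composition therefore proves the lemma.

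Fix a disc $Q=Q_j$ of the $k$-th family and work in its chart. Put $\Gamma=\partial Q$ and $\lambda=\sigma(y_j)$. At each point, the length densities of $g_{k-1}$ and $g_k$ either equal $e^u$ or are $\approx\lambda$. In particular they are $\approx\lambda$ on $\Gamma$. For distinct $a,b\in\Gamma$ and $\rho=|a-b|/8$, Lemma 2(a) and (c) give
$$d_i(a,b)\ge d_i(a,\partial D(a,\rho))\gtrsim\lambda|a-b|\qquad(i=k-1,k).\tag{5}$$

The inverse of $\Phi_{k-1}\circ\dots\circ\Phi_1$ maps $D_{4\varepsilon}$ into the regular chart at $y_j$. So there is an injective, locally bi-Lipschitz map $F:(D_{4\varepsilon},d_{k-1})\to\mathbb R^2$. It is open by invariance of domain.

We claim that $|F(a)-F(b)|\approx\lambda|a-b|$ on $\Gamma$. The upper bound follows by travelling along $\Gamma$. For the lower bound, follow the segment from $F(a)$ to $F(b)$ until it leaves $F(D(a,\rho))$, pull it back, and use (5).

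By (F2), $F|_\Gamma$ extends to a homeomorphism $G$ of the plane with $G/\lambda$ bi-Lipschitz. By the Jordan curve theorem, $G(Q)=F(Q)$. Define $\Phi_k=G^{-1}\circ F$ on $Q$. It fixes $\Gamma$ pointwise, and
$$d_{k-1}(a,b)\approx\lambda|\Phi_ka-\Phi_kb|\approx d_k(\Phi_ka,\Phi_kb)\qquad(a,b\in Q).\tag{6}$$
The upper bounds on the two distances come from a straight segment and its preimage. For the lower bounds, split a competing curve at its first and last points on $\Gamma$, if there are any. The outer pieces lie in $Q$, and (5) applies to the middle piece.

Finally, any curve meets only finitely many discs of the family. Proceeding along it, apply (6) to the part between its first and last visits to each disc. The remaining parts have equal lengths in the two metrics. Thus $\Phi_k$ and its inverse are Lipschitz. ∎

The next result replaces the hypothesis $\omega^+<2\pi$ in (F1) by a decay condition.

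**Proposition 4.** *Let $u=p_\nu$ with $|\nu|(\mathbb C)\le A$. Suppose that, for some $\alpha\in(0,1]$,*
$$\ell(z,r)\le A(r/s)^\alpha\,\ell(z,s)\qquad(z\in\mathbb C,\ 0<r\le s).\tag{7}$$
*Then $(\mathbb C,e^{2u}|dz|^2)$ is $C(A,\alpha)$-bi-Lipschitz to $\mathbb R^2$.*

*Proof.* Letting $r\to0$ in (7) gives $\nu(\{z\})\ge-2\pi(1-\alpha)$, so there are no cusps.

*Step 1: flattening off a finite set.* Consider the open discs of $|\nu|$-mass greater than $1$ that contain no atom of $|\nu|$ of mass at least $1$. Their radii are bounded below. Select disjoint ones successively, each with radius at most twice the infimum of the radii still available. The process stops after at most $A$ steps.

Let $Z$ consist of their centres, the atoms of mass at least $1$, and $0$. Then $\#Z\le2A+1$. Put $\delta=\operatorname{dist}(\cdot,Z)$. A disc $D(z,r)$ of mass greater than $1$ either contains such an atom or meets a selected disc of radius at most $2r$. In both cases $\delta(z)<3r$.

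So for $z\notin Z$, the restriction $\nu'$ of $\nu$ to $D(z,\delta(z)/3)$ has total variation at most $1$. The function $u-p_{\nu'}$ has bounded oscillation on $D(z,\delta(z)/6)$, and (F1) applies to the complete metric $e^{2p_{\nu'}}|dz|^2$. This disc is therefore a regular chart of size $\sigma(z)=\ell(z,\delta(z))$.

Lemma 3, with $h=\delta^{-2}|dz|^2$, gives a bi-Lipschitz map
$$\Phi:(\mathbb C\setminus Z,\,e^{2u}|dz|^2)\to(\mathbb C\setminus Z,\,w^2|dz|^2),\qquad w=\sigma/\delta .$$
Since its $h$-displacement is bounded, $\Phi$ extends to a homeomorphism of $\mathbb C$.

*Step 2: the measure $\tau=w^2dA$ is doubling.* If $r\le\delta(z)/2$, then $w\approx w(z)$ on $D(z,r)$. If $r\ge\delta(z)/4$, then (7) gives
$$w\lesssim\delta^{\alpha-1}r^{-\alpha}\ell(z,r)\quad\text{on }D(z,r).$$
Also $\delta\approx r$, and hence $w\approx\ell(z,r)/r$, on at least half of this disc. Since $\#Z$ is bounded, $\tau(D(z,r))\approx\ell(z,r)^2$. The two cases together give doubling.

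*Step 3: radial stretching.* We prove the following claim by induction on $\#Z\ge1$. Suppose that $\tau=w^2dA$ is doubling, and that $w(z')\approx w(z)$ whenever $|z'-z|\le c\operatorname{dist}(z,Z)$, where $0<c\le1/2$. Then there is a homeomorphism $F$ of $\mathbb C$, of class $C^1$ off $Z$, whose differential has both singular values $\approx w$.

Translate so that $0\in Z$. Put $Z'=Z\setminus\{0\}$ and $d_0=\operatorname{dist}(0,Z')\in(0,\infty]$. Define
$$a(r)=\frac{\tau(D_r)^{1/2}}r,\qquad F_0(z)=\frac z{|z|}\int_0^{|z|}a(r)\,dr.$$
A doubling measure on the plane is also reverse doubling, so $\int_0^ra\approx ra(r)$, and this tends to infinity with $r$. Hence $F_0$ is a quasiconformal homeomorphism whose singular values are $\approx a(|z|)$.

Put $v(z)=w(z)/a(|z|)$ and $v(0)=1$. For $|z|\le d_0/2$, doubling gives $v\approx1$. This proves the claim if $Z'$ is empty.

Otherwise, for $|z|\ge d_0/10$ we have $\operatorname{dist}(z,Z')\le11\operatorname{dist}(z,Z)$. So, everywhere, $v(z')\approx v(z)$ whenever $|z'-z|\le(c/11)\operatorname{dist}(z,Z')$. Quasiconformal maps of the plane are quasisymmetric [He]. Therefore $w'=v\circ F_0^{-1}$ has the same property relative to $F_0(Z')$, with a smaller $c$. Moreover $(w')^2dA\approx(F_0)_*\tau$ is doubling. Composing $F_0$ with the map supplied by induction proves the claim.

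The map $F\circ\Phi$ is locally bi-Lipschitz off $Z$, with uniform constant. Apply (F7). ∎

## 5. Cells

From now on, assume the hypotheses of Theorem A(1), and rescale so that $R=100$. All final constants depend only on $\Lambda$.

Since $\sup d(x,\cdot)\ge50$, open balls of radius at most $40$ are connected and noncompact. Lemma 1(a) gives
$$V(x,r)\lesssim r^2\quad(r\le40),\qquad|\omega|(B(x,20))\lesssim1.\tag{8}$$
For $a>0$ and $M\ge2$, let
$$\psi_{y,a,M}=\min\Big\{1,\ \frac{\log^+(d(y,\cdot)/a)}{\log M}\Big\}.$$
Summing (8) over dyadic annuli shows that its Dirichlet integral over any ball of radius $2$ containing $y$ is $\lesssim1/\log M$.

The next lemma is related to the gradient estimate of Li, Sun and Tang [LST]. We give a direct proof.

**Lemma 5.** *If the image of a chart lies in a ball of radius $2$, then $u$ is controlled on $D_{1/2}$.*

*Proof.* Write $u=H+p_\nu$, where $\nu=\Delta u|_{\mathbb D}$ and $H$ is harmonic. By (4) and (8), $|p_\nu|\lesssim1$ on the circles $|z|=t<1$, except for a set of radii of measure at most $1/100$. Fix a nonexceptional circle with $1/4<t<1/2$, and let $H_0$ be the maximum of $H$ on it. Its length is at most $a=Ce^{H_0}$.

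For $y$ on this circle, $\psi=\psi_{y,a,M}$ vanishes on the circle. The Poincaré inequality and the one-dimensional Sobolev inequality give
$$\int_{3/4}^1\max_{|z|=t}\psi^2\,dt\lesssim\int_{\mathbb D}|\nabla\psi|^2\lesssim\frac1{\log M}.$$
Fix $M$ large. Then, for a set of $t\in(3/4,1)$ of measure at least $1/5$, we have both $\psi<1$ and $|p_\nu|\lesssim1$ on $|z|=t$.

These circles lie in $B(y,Ma)$, so their union has $\mu$-area $\lesssim e^{2H_0}$. Hence $\int e^{2H}|dz|\lesssim e^{2H_0}$ on one of them. Since $e^{2H}$ is subharmonic, $H\le H_0+C$ on $D_{2/3}$. Harnack's inequality now gives $|H-H_0|\lesssim1$ on $D_{1/2}$. ∎

A *cell of size $\sigma$* is a controlled chart of size $\sigma$ whose image lies in a ball of radius $2$ and has diameter $\lesssim\sigma$. Restricting a cell to a subdisc of radius $\approx1$ and rescaling gives another cell of size $\sigma$, which we call a *subcell*.

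**Lemma 6.** *Let $\varphi$ be a cell of size $\sigma$ centred at $y$. There are constants $c,\alpha>0$ such that:*

- *(a) $\sigma\lesssim1$, and $V(y,s)\approx s^2$ for $s\le\min(\sigma,10)$.*
- *(b) $B(y,c\sigma)\subset\varphi(\mathbb D)$, and $\operatorname{diam}\varphi(D_\rho)\lesssim\rho^\alpha\sigma$ for $\rho\le1$.*
- *(c) The subcell $\varphi|_{D_{1/4}}$ is regular.*
- *(d) For any other cell of size $\sigma$ centred at $y$, the transition map has derivative of norm $\approx1$ at $0$.*

*Proof.* The image has area $\gtrsim\sigma^2$ by Lemma 2(b), so $\sigma\lesssim1$. It contains $B(y,c\sigma)$ by Lemma 2(c). Let $s_0\approx\sigma$ be twice its diameter. The upper bound in (V) gives
$$V(y',s)\ge c's^2\qquad(y'\in\varphi(\mathbb D),\ s\le s_0).$$
Together with (8), this proves (a).

Let $|z|\le1/2$ and $r\le1/8$. Take a good circle $\Gamma$ around $D(z,r)$, of length $l\approx\ell(z,r)$. Choose $y'\in\Gamma$ and put $s=(1+\Lambda/c')l$. If $s\le s_0$, then (L) shows that $\Gamma$ is contractible in $B(y',s)$. By (F6), applied in $B(y',20)$, the ball $B(y',s)$ then contains the disc bounded by $\Gamma$. If $s>s_0$, this containment is trivial. Thus
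$$\operatorname{diam}\varphi(D(z,r))\lesssim\ell(z,r).$$

Put $I(r)=\int_0^r\ell(z,t)\,dt/t$. Applying Lemma 2(c) to dyadic annuli about $z$ gives
$$\ell(z,r)\lesssim I(r)\lesssim\operatorname{diam}\varphi(D(z,r))\lesssim\ell(z,r)=rI'(r).$$
So $r^{-\alpha}I(r)$ is nondecreasing for some constant $\alpha\in(0,1]$. Hence
$$\ell(z,r)\lesssim(r/s)^\alpha\ell(z,s)\qquad(|z|\le1/2,\ r\le s\le1/8).\tag{9}$$
This proves (b). By (b), the transition map in (d) and its inverse both map a disc $D_\rho$ with $\rho\approx1$ into $\mathbb D$. The Schwarz lemma gives (d).

For (c), rescale the metric so that $\sigma=1$. Write $u=v+O(1)$ with $v=a+p_\nu$. Then $\|v\|_{W^{1,1}(\mathbb D)}\lesssim1$, and the mean of $|v|$ on any circle of radius $r$ in $\mathbb D$ is $\lesssim\log(2/r)$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $D_{1/4}$ and supported in $D_{1/3}$. Then $\tilde u=\chi v$ is the potential of a measure of bounded total variation and total mass zero, supported in $D_{1/3}$. Its circle means satisfy
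$$\tilde m(z,r)=\begin{cases}\chi(z)m(z,r)+O(1),&|z|\le1/2,\ r\le1/8,\\0,&|z|>1/2,\ r\le1/8,\\O(1),&r\ge1/8.\end{cases}$$
By (9), $\tilde m(z,r)-\tilde m(z,s)\le C+(1-\alpha)\log(s/r)$ for all $z$ and all $r\le s$. This is (7) for $\tilde u$. Since $u-\tilde u$ is bounded on $D_{1/4}$, Proposition 4 proves (c). ∎

## 6. Local structure

A *cylinder chart* is a conformal map $\varphi$ from $\{a<\operatorname{Re}z<b\}/2\pi i\mathbb Z$ into a ball of radius $2$ that is either an embedding or the orientation cover of an embedded Möbius band. We allow infinite $a$ and $b$. In the Möbius case the deck transformation is a reflection in $\operatorname{Re}z$ followed by translation by $i\pi$. So $\varphi$ is always injective on discs of radius $1$.

Put $\rho_0=2\pi/100$ and $f(t)=\ell(t,\rho_0)$, computed in this chart. Let $a+2<t<b-2$. By Lemmas 5 and 2,
$$\ell(z,\rho_0)\approx f(t)\quad\text{when }|\operatorname{Re}z-t|\le1.$$

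Choose good circles around the $100$ discs $D(t+ik\rho_0,\rho_0)$. Consecutive circles intersect. The image $\Gamma_t$ of their union is therefore connected, has length $\lesssim f(t)$, and contains a loop homotopic to the core of the chart. The discs bounded by these circles cover
$$\Sigma_t=\varphi(\{|\operatorname{Re}z-t|\le\rho_0/2\}).$$

**Lemma 7.** *There is a constant $C_0$ with the following property. Suppose the image of $\varphi$ lies in a connected open set $\Omega\subset B(x,10)$ in which the core is not contractible. If $y\in\Gamma_t$ and $B(y,C_0f(t))\subset\Omega$, then $\Sigma_t\subset B(y,C_0f(t))$.*

*Proof.* Choose $C_0$ so that $\Gamma_t\subset B(y,C_0f(t)/\Lambda)$. The hypothesis forces $C_0f(t)\le20$. So (T) gives a set $U$ with cyclic fundamental group and $\Gamma_t\subset U\subset B(y,C_0f(t))$.

The map $\pi_1(U)\to\pi_1(\Omega)$ is nontrivial and its target is torsion-free, so it is injective. Each good circle bounds a disc in $\Omega$ and is therefore contractible in $U$. By (F6), $U$ contains each of these discs. ∎

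**Proposition 8.** *There is $c_1\in(0,1)$ such that every $x\in S$ satisfies one of the following.*

- *(I) The point $x$ is the centre of a cell of size $1$.*
- *(II) There is a cylinder chart with $B(x,c_1)\subset\varphi(\{a+10<\operatorname{Re}z<b-10\})$.*
- *(III) There is a cylinder chart with $(a,b)=(-\infty,0)$, parametrizing a disc punctured at a point $p=p(x)$, such that $B(x,c_1)\subset\{p\}\cup\varphi(\{\operatorname{Re}z<-10\})$.*

*In cases (II) and (III), let $t=\operatorname{Re}z\in(a+3,b-3)$ and $y=\varphi(z)$. Then $\zeta\mapsto\varphi(z+\zeta/2)$ is a cell of size $f(t)$, and*
$$f(t)\approx V(y,s)/s,\tag{10}$$
*where $s=1$ in case (II), and $s=d(y,p)\approx\int_{-\infty}^tf$ in case (III).*

*Proof.* Let $\eta<1/(4\Lambda)$ be a small constant, and let $E=\overline B(x,\eta)$. In each cylinder case we first prove
$$\operatorname{diam}\Sigma_t\lesssim f(t)\qquad(a+2<t<b-2).\tag{11}$$

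*Case 1: some loop in $E$ is not contractible in $\Omega=B(x,2)$.* Take $U$ from (T) with $B(x,1/\Lambda)\subset U\subset B(x,1)$. It is an annulus or a Möbius band, and its fundamental group injects into $\pi_1(\Omega)$. Uniformization gives a cylinder chart onto $U$.

In the covering strip, every component of the preimage of $E$ is unbounded. Lift $\psi_{x,\eta,M}$, with $M\eta=1/(2\Lambda)$, to the strip and extend it by $1$ to $\mathbb C$. Its Dirichlet integral on any disc of radius $20$ is $\lesssim1/\log M$. Fix $\eta$ small. By (F5), the preimage of $E$ then stays at distance greater than $10$ from the boundary of the strip. This is (II), provided $c_1\le\eta$.

If $C_0f(t)\le1$, Lemma 7 gives (11). Otherwise (11) is trivial.

*Case 2: every loop in $E$ is contractible in $B(x,2)$.* Take a compact connected smooth subsurface between $B(x,\eta/2)$ and $B(x,\eta)$. Its boundary curves bound discs in $B(x,2)$. One of these discs contains the subsurface, since otherwise $B(x,2)$ would contain a closed surface.

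Let $\varphi_0$ be a chart onto the interior of this disc, centred at $x$. Apply (F5) to $\psi_{x,c_1,M}$ with $Mc_1=\eta/4$. For a sufficiently small constant $c_1$, this gives
$$B(x,c_1)\subset\varphi_0(D_{e^{-21}}).$$
Let $v_0>0$ be a small constant, fixed below. If $\ell(0,1/8)\ge v_0$, then $\varphi_0|_{D_{1/2}}$ is a cell of size $1$, and (I) holds. Assume now that $\ell(0,1/8)<v_0$.

We first locate the point $p$. Consider the cylinder chart $\varphi_0(e^z)$. A good circle around $D_{1/16}$ has length $\lesssim v_0$. By Lemma 2(c), $f\lesssim v_0$ at its level, and hence on $[-20,-3]$. For $t$ in this interval, $\Gamma_t$ has distance at least $c_1$ from $x$. Fix $v_0$ small and apply Lemma 7 in $B(x,10)\setminus\{x\}$. It shows that the ring
$$\mathcal A=\varphi_0(\{e^{-20}\le|\zeta|\le e^{-3}\})$$
has diameter less than $c_1$.

Choose $q$ with $d(x,q)=5$. Let $p=\varphi_0(\zeta_0)$ maximize $d(q,\cdot)$ on $\varphi_0(\overline D_{e^{-3}})$. A geodesic from $q$ to $x$ crosses $\mathcal A$, so
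$$d(q,x)\ge d(q,\mathcal A)+c_1>\max_{\mathcal A}d(q,\cdot).$$
Hence $|\zeta_0|<e^{-20}$. The cylinder chart $\varphi(z)=\varphi_0(\zeta_0+e^{z-4})$, for $\operatorname{Re}z<0$, satisfies (III). Its image lies in $\varphi_0(D_{e^{-3}})$.

We prove (11) for this chart, using $\Omega=B(x,10)\setminus\{p\}$. We may assume $C_0f(t)\le1$. Fix $y\in\Gamma_t$. If $d(y,p)\ge C_0f(t)$, apply Lemma 7. Otherwise let $y'\in\Sigma_t$. A geodesic from $q$ to $y'$ meets $\Gamma_t$ at some point $y''$. By the maximality of $p$,
$$d(y'',y')=d(q,y')-d(q,y'')\le d(q,p)-d(q,y'')\le d(y'',p)\lesssim f(t).$$
This proves (11).

*The remaining assertions.* Lemma 5 and (11) give the cells. In case (III), summing their diameters gives $d(y,p)\lesssim\int_{-\infty}^tf$. Conversely, a curve from $y$ to $p$ meets each level $t-k$, $k\ge0$. By Lemma 2(c), it has length $\gtrsim f(t-k)$ near that level. Hence $d(y,p)\approx\int_{-\infty}^tf$.

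In both cases, then, $f(t)\lesssim s$. Lemma 6(a) and the lower bound in (V) give $V(y,s)\gtrsim f(t)s$.

If $f(t)\ge cs$, the reverse inequality follows from (8). Otherwise, for small $c$, a loop in $\Gamma_t$ homotopic to the core lies in $B(y',s/2)\subset\Omega$, where $y'$ is its base point and $d(y,y')\lesssim f(t)$. The loop is not contractible in that ball. So (L) and doubling give $V(y,s)\lesssim f(t)s$. ∎

## 7. Proof of Theorem A(1)

**Step 1: tips and a scale function.** Fix one alternative of Proposition 8 for each $x$. Consider the points $p(x)$ from case (III) for which $d(x,p(x))<c_1/4$. Let $P$ be a maximal $c_1/4$-separated subset of these points, possibly empty. For each $p\in P$, keep one associated cylinder chart. It covers $B(p,3c_1/4)\setminus\{p\}$.

On $X=S\setminus P$, put
$$\delta(y)=\min\{1,d(y,P)\},\qquad\sigma(y)=\frac{V(y,\delta(y))}{\delta(y)},\qquad B_y=B(y,c_1\delta(y)/8).$$
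The function $\sigma$ is continuous by Lemma 1(b), and $\sigma\approx\sigma(y)$ on $B_y$ by doubling.

Assign a chart to each $y\in X$ as follows.

- If $\delta(y)<c_1/2$, use the cylinder chart of a nearest point of $P$.
- Otherwise, use the chart from Proposition 8 at $y$. If it is of type (III), maximality of $P$ gives $d(y,p(y))\ge c_1/4$.

By Lemma 6(a) and (10), the assigned chart provides a cell of size $\sigma(y)$ centred at $y$. If it is a cylinder chart, then $f\approx\sigma(y)$ throughout $B_y$.

**Step 2: flattening.** By Lemma 6, we can pass to concentric subcells that are regular and lie in $B_y$. Their flat metrics $|dz|^2$ are uniformly comparable on overlaps. To see this, recentre the two original cells at a common point and apply Lemma 6(d).

A partition of unity now gives a smooth conformal metric $h$ on $X$ comparable to all these flat metrics. By Lemma 6(d) again, if $y$ was assigned a cylinder chart, then $h\approx|dz|^2$ on $B_y$ in that chart.

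Put $g_1=\sigma^2h$. Lemma 3 gives a bi-Lipschitz homeomorphism $(X,g)\to(X,g_1)$ with bounded $h$-displacement.

Near $p\in P$, write $z=t+i\vartheta$ and $r=\int_{-\infty}^tf$. Choose a constant $r_0\in(0,1/3)$ so that each cap $\{r\le3r_0\}$ is a closed disc in $B(p,c_1/8)$. These caps are disjoint. On each of them,
$$h\approx|dz|^2,\qquad g_1\approx dr^2+f^2d\vartheta^2,\qquad f\approx q(r):=V(p,r)/r.\tag{12}$$
So the length distance $d_1$ of $g_1$ extends to $S$, and the homeomorphism extends by fixing $P$. By (F7), $(S,d)$ is $C$-bi-Lipschitz to $(S,d_1)$. In particular, $d_1$ is complete and is doubling at bounded scales.

It remains to find a metric comparable to $g_1$ with curvature bounded below.

**Step 3: flat models away from the tips.** Let $Y$ be $S$ with all the caps $\{r<r_0\}$ removed. On $Y$ we have $\delta\approx1$. For $y\in Y$, there is a flat conformal metric $g_y\approx g_1$ on $B(y,c)$, for a constant $c>0$. Indeed, take $\sigma(y)^2|dz|^2$ in the assigned chart; this metric descends in the Möbius case.

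The ball $B(y,c)$ contains a $d_1$-ball $B_1(y,\rho)$ with $\rho\approx1$. To check this, take a curve in $B(y,c)$ of $g_1$-length $l$. Cut it into $\lesssim1+l/(\varepsilon\sigma(y))$ arcs of $h$-length at most $\varepsilon$. By Lemma 6(b), its $d$-diameter is $\lesssim\varepsilon^\alpha+\varepsilon^{\alpha-1}l$. This is less than $c/2$ if first $\varepsilon$ and then $l$ are chosen small.

**Step 4: bounded curvature on $Y$.** Let $\{y_i\}$ be a maximal $\rho/10$-separated subset of $Y$ for $d_1$. The balls $B_1(y_i,\rho)$ have bounded overlap. Choose smooth $\chi_i\ge0$, equal to $1$ on $B_1(y_i,\rho/8)$ and supported in $B_1(y_i,\rho/2)$, with
$$|\chi_i|+|\nabla\chi_i|+|\Delta\chi_i|\lesssim1.$$
To obtain them, mollify Lipschitz cutoffs using the exponential map of $g_{y_i}$. This map is a local isometry on discs of radius $\approx1$, so no injectivity radius bound is needed. Gradient and Laplacian bounds are equivalent for comparable conformal metrics.

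Near $Y$, put $\beta_i=\chi_i/\sum_j\chi_j$, and form the weighted geometric mean
$$g_2=\prod_i g_{y_i}^{\beta_i}.$$
Let $y\in Y$, and let $g_*\approx g_1$ be any flat conformal metric on a $d_1$-ball of radius $\approx1$ about $y$. For each $i$ with $y\in\operatorname{supp}\chi_i$, write $g_{y_i}=e^{2w_i}g_*$. The function $w_i$ is bounded and harmonic on a ball of radius $\approx1$ about $y$. Lifting by the exponential map gives $|\nabla w_i(y)|\lesssim1$. Hence
$$g_2=e^{2w}g_*,\qquad w=\sum_i\beta_iw_i,\qquad|w|+|\nabla w|+|\Delta w|\lesssim1\ \text{ at }y.\tag{13}$$
Thus $g_2\approx g_1$, and $g_2$ has bounded Gauss curvature on $Y$.

**Step 5: convex caps.** Fix $p\in P$. For $r\le s\le1$, condition (V) says that
$$q(r)\le\Lambda q(s),\qquad q(s)/s\le\Lambda q(r)/r.$$
Therefore the concave nondecreasing function
$$F_0(r)=\inf_{0<s\le1}q(s)(1+r/s)$$
satisfies $q/\Lambda\le F_0\le2q$ on $(0,1]$. Let $k$ be a smooth probability density supported in $(1,2)$, and put
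$$F(r)=c\int F_0\big(\min\{\tau r,r_0/2\}\big)\,k(\tau)\,d\tau .$$
By (8), we can choose the constant $c$ so that $F(r)\le r$. Then $F\approx q$ on $(0,r_0]$. Moreover $F$ is smooth and concave, is constant for $r\ge r_0/2$, and satisfies $0\le F'\le1$.

On $\{r\le r_0\}$, use the metric $dr^2+F(r)^2d\vartheta^2$. By (12), it is comparable to $g_1$. It is the metric of the convex surface of revolution with radius $F$ and height $\int\sqrt{1-F'^2}$. So it is locally CBB($0$), including at $p$.

We join this cap to $g_2$ across the collar $\{r_0\le r\le2r_0\}$. Let $g_*=q(r_0)^2|dz|^2$. This metric is comparable to $g_1$ on $\{r_0/2\le r\le3r_0\}$, so (13) holds on the collar. There $g_*=ds^2+q(r_0)^2d\vartheta^2$ is a flat cylinder of length $\approx1$.

- On the inner half of the collar, use $ds^2+e^{2\gamma(s)}q(r_0)^2d\vartheta^2$, where $\gamma$ goes from $\log(F(r_0)/q(r_0))$ to $0$.
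- On the outer half, use $e^{2\beta(s)w}g_*$, where $\beta$ goes from $0$ to $1$.

Take $\gamma$ and $\beta$ constant near their endpoints, with bounded $C^2$ norms. The pieces then fit together smoothly, have bounded curvature, and are comparable to $g_1$.

Doing this at every $p\in P$, and keeping $g_2$ elsewhere, gives a complete length metric on $S$. It is bi-Lipschitz to $d_1$ and is locally CBB($-C$). By the globalization theorem [BBI], it is CBB($-C$). Rescaling by a factor depending only on $\Lambda$ makes it CBB($-R^{-2}$). ∎
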